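\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ce}{\mathcal{C}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\LO}{\mathcal{LO}}
\newcommand{\Hom}{\mathrm{Hom}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title{\sc Conradian orderings and real characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rivas's classification of the groups with finitely
many Conradian orderings, and of his theorem that no other group has an
isolated Conradian ordering.

Section 1 contains the background. In Section 2 we obtain both theorems from
one observation: if a Conradian ordering is isolated, then every homomorphism
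from the group to $\R$ is a multiple of its Conrad homomorphism.

In Section 3 we apply the same idea to the left-orderings of these groups.
Section 4 recovers Linnell's theorem and the description of the Conrad
property by crossings.
\end{abstract}

\section{Introduction}

A \emph{left-ordering} of a group $G$ is a total order $\preceq$ preserved by
all left translations. We identify it with its \emph{positive cone}
$P=\{g\mid g\succ id\}$. The positive cones are exactly the subsemigroups $P$
with $G=P\sqcup P^{-1}\sqcup\{id\}$. The ordering is \emph{Conradian}, or a
\emph{$\ce$-ordering}, if for all positive $f,g$ there is
$n\in\N=\{1,2,\ldots\}$ with $fg^n\succ g$.

By a \emph{character} we mean a homomorphism to $(\R,+)$. A character is
\emph{monotone} if it is non-negative on $P$, or equivalently non-decreasing.
A subset is \emph{convex} if it contains everything that lies between two of
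its elements, and $G^g$ denotes the smallest convex subgroup containing $g$.
The only result on ordered groups that we quote without proof is the following
part of a theorem from 1959 \cite{conrad}. The earlier proofs start from it
too; see \cite[Chapter 1]{thesis}.

\begin{thm}[{\bf Conrad}]\label{conrad}
{\em If $G$ is $\ce$-ordered and $g\neq id$, then $G^g$ has a nonzero monotone
character.}
\end{thm}

Following Sikora \cite{sikora}, we view the set $\LO(G)$ of left-orderings and
the set $\CO(G)$ of $\ce$-orderings as subspaces of $\{0,1\}^G$. An ordering
$P$ is isolated in one of these spaces exactly when some finite set
$S\subseteq P$ \emph{determines} it, meaning that no other ordering in that
space contains $S$.

\subsection{Description of the results}

Our main purpose is to prove the two central results of Rivas's thesis
\cite{thesis}, which first appeared in \cite{rivas1}. We keep the lettering of
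the thesis, and we make no countability assumption. A group has \emph{rank
one} if it is isomorphic to a nonzero subgroup of $\Q$. A series
\begin{equation}\label{series}
\{id\}=G_0\lhd G_1\lhd\ldots\lhd G_n=G
\end{equation}
is \emph{rational} if every $G_i/G_{i-1}$ has rank one, and \emph{normal} if
every $G_i$ is normal in $G$.

\medskip

\noindent{\bf Theorem B (Rivas).} {\em If $\CO(G)$ is finite and non-empty,
then $G$ has exactly one rational series. This series is normal, and all the
quotients $G_{i+2}/G_i$ are non-Abelian. Conversely, a group with a normal
rational series (\ref{series}) in which all the $G_{i+2}/G_i$ are non-Abelian
has exactly $2^n$ Conradian orderings.}

\medskip

\noindent{\bf Theorem C (Rivas).} {\em If $\CO(G)$ is infinite, then it is
uncountable and has no isolated point.}

\medskip

Theorem B is the Conradian counterpart of Tararin's classification
\cite[Theorem 5.2.1]{KM}. In \cite{thesis}, its hardest step is the uniqueness,
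and hence the normality, of the series. That step uses the fact that an
intersection of subgroups, each convex for some $\ce$-ordering, is again such
a subgroup. This in turn is proved with crossings and with orderings induced
from actions. Theorem C is then deduced from Theorem B by a further induction,
using Sikora's theorem on Abelian groups. The account of Deroin, Navas and
Rivas \cite[Theorem 3.2.54]{DNR} and the extension to preorders by Ch\'ercoles
Cuesta \cite{chercoles} keep the same overall plan: a rational series is found
first, and its uniqueness needs a separate argument.

We use none of these tools. Given an isolated $\ce$-ordering, we add an
arbitrary character to a large multiple of the monotone one. With the right
choice of sign, the sum defines a nearby $\ce$-ordering, which must be the
original one. So the characters of $G$ form a line, and the same holds for the
successive kernels. Rank one, uniqueness, normality and the non-Abelian
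quotients can all be read off from this. The proofs of Theorems B and C are
complete at the end of \S\ref{main}.

The remaining sections show that the method also gives the other general
theorems of \cite{thesis}. Theorem A, on crossings, is stated and proved in
\S\ref{crossings}. The other two are the following.

\medskip

\noindent{\bf Theorem D (Rivas \cite{rivas2}).} {\em If $\CO(G)$ is finite and
non-empty, then $\LO(G)$ is a finite set or a Cantor set.}

\medskip

\noindent{\bf Theorem E (Linnell \cite{linnell}).} {\em The space $\LO(G)$ is
never countably infinite.}

\medskip

Theorem D was later extended to countable virtually solvable groups by Rivas
and Tessera \cite{RT}; we do not use this. We do not treat the last two
chapters of \cite{thesis}, which concern free groups and Thompson's group.

Several ingredients are borrowed. Changing an ordering inside or outside a
convex subgroup is classical \cite[\S5.2]{KM}, and is also the first step in
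\cite{thesis}. Perturbing a linear form is the usual way to approximate an
ordering of $\Z^n$; compare \cite{sikora}. Our contribution is the induction
in Proposition \ref{key}, which makes this perturbation work in an arbitrary
group before anything is known about normality. Further credits are given
where they apply.

\subsection{Monotone characters and some constructions of orderings}

We shall use three elementary facts about a left-ordered group.

\smallskip

\noindent$(i)$ {\em If $K\lhd L$ are subgroups with $L/K$ of rank one, then a
convex subgroup that contains $K$ and one element of $L\setminus K$ contains
$L$.} Indeed, it contains a positive power $h^m$ of each $h\in L$, and $h$
lies between $id$ and $h^m$.

\smallskip

\noindent$(ii)$ {\em A monotone character has convex kernel, and vanishes on
every proper convex subgroup.} The first assertion is clear. A proper convex
subgroup is bounded, so its image is a bounded subgroup of $\R$.

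\smallskip

\noindent$(iii)$ {\em Any two monotone characters $\sigma,\tau$ are linearly
dependent.} Otherwise the image of $(\sigma,\tau)$ contains a lattice of
$\R^2$, so $\sigma(h)>0>\tau(h)$ for some $h$. Such an $h$ is both positive
and negative.

\begin{lem}\label{local}
{\em A left-ordering is Conradian if and only if every nontrivial finitely
generated subgroup has a nonzero monotone character.}
\end{lem}

\begin{proof}
Let $L$ be generated by finitely many positive elements, the largest being
$g$. Then $L=L^g$, so in the Conradian case Theorem \ref{conrad} applies to
$L$. Conversely, let $f,g$ be positive and let $\tau$ be a nonzero monotone
character of $\langle f,g\rangle$. Then
$\tau(g^{-1}fg^2)=\tau(f)+\tau(g)>0$, so $fg^2\succ g$.
\end{proof}

The proof shows the known fact that $n=2$ suffices in the definition (see
\cite{navas}). Hence $\CO(G)$, like $\LO(G)$, is closed in $\{0,1\}^G$ and
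therefore compact.

\begin{lem}\label{build}
{\em Let $P$ be a left-ordering of $G$. The following sets are left-orderings
of $G$, and each is Conradian if the orderings used to define it are:

\smallskip

\noindent(a) the reverse ordering $P^{-1}$;

\noindent(b) $(P\setminus C)\cup Q$, for a convex subgroup $C$ and
$Q\in\LO(C)$;

\noindent(c) $\{\sigma>0\}\cup Q$, for a character $\sigma$ of $G$ and
$Q\in\LO(\ker\sigma)$.}
\end{lem}

\begin{proof}
The sets in (a) and (c) are clearly positive cones. In (b), $P\setminus C$
consists of the elements above all of $C$, so it is a semigroup. Its inverse
consists of the elements below all of $C$. Both sets are stable under left
multiplication by $C$. So $P\setminus C$ is stable under multiplication by $C$
on either side, and (b) is a positive cone.

For the Conrad property we apply Lemma \ref{local} to a nontrivial finitely
generated subgroup $L$. In (a), change the sign of a $P$-monotone character of
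$L$. In (b), use $Q$ if $L\subseteq C$. Otherwise a $P$-monotone character of
$L$ vanishes on $L\cap C$ by $(ii)$, so it remains monotone. In (c), use $Q$
if $L\subseteq\ker\sigma$, and $\sigma|_L$ otherwise.
\end{proof}

By (b), if $S$ determines $P$ in either space and $C$ is a convex subgroup,
then $S\cap C$ determines $P\cap C$ in the corresponding space of $C$. As a
special case of (c), we write
\begin{equation}\label{tilt}
P_\sigma=\{\sigma>0\}\cup\big(P\cap\{\sigma=0\}\big).
\end{equation}

\section{On groups with an isolated Conradian ordering}\label{main}

\begin{defn}
A series (\ref{series}) is \emph{tight} if, for $1\le i\le n$, the group $G_i$
has a nonzero character $\tau_i$ such that
$$\Hom(G_i,\R)=\R\,\tau_i\qquad\text{and}\qquad\ker\tau_i=G_{i-1}.$$
The trivial group has a tight series of length $0$.
\end{defn}

\subsection{Perturbing the Conrad homomorphism}

\begin{prop}\label{key}
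{\em If $P$ is isolated in $\CO(G)$, then $G$ has a tight series, and every
character of $G$ is monotone up to sign.}
\end{prop}

\begin{proof}
We argue by induction on the size of a finite set $S$ that determines $P$. If
$S$ is empty, then $P=P^{-1}$, so $G$ is trivial.

Otherwise let $g=\max S$, so that $S\subseteq G^g$. By Lemma \ref{build}, the
set $(P^{-1}\setminus G^g)\cup(P\cap G^g)$ is a $\ce$-ordering. It contains
$S$, so it equals $P$, which forces $G^g=G$. Theorem \ref{conrad} now gives a
nonzero monotone character $\tau$ of $G$. Its kernel $K$ is a proper convex
subgroup, so $g\notin K$. Thus $P\cap K$ is determined by the smaller set
$S\cap K$, and the proposition holds for $K$. It remains to show that
$\Hom(G,\R)=\R\,\tau$.

Let $\sigma$ be a character of $G$. By the induction hypothesis we may assume,
after changing its sign, that $\sigma\geq0$ on $S\cap K$. Since $\tau>0$ on
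the finite set $S\setminus K$, for large $t$ we have
$$\rho:=\sigma+t\tau\geq0\quad\text{on }S.$$
The $\ce$-ordering $P_\rho$ then contains $S$, so $P_\rho=P$. Hence $\rho$ is
monotone. By $(iii)$ it is a multiple of $\tau$, and therefore so is $\sigma$.
\end{proof}

\subsection{Two lemmata on tight series}

The next two lemmata contain the converse part of Theorem B. The use of a
commutator in the first one comes from Rivas's proof of that converse.

\begin{lem}\label{algebra}
{\em A series (\ref{series}) is tight if and only if it is normal and rational
and all the $G_{i+2}/G_i$ are non-Abelian. In that case $G$ has no other
rational series.}
\end{lem}

\begin{proof}
Suppose that the series is tight. Composing $\tau_i$ with a suitable
$\Q$-linear map $\R\to\Q$ gives a nonzero character with rational values. It
is a multiple of $\tau_i$, so $G_i/G_{i-1}$ has rank one.

In any rational series of $G\neq\{id\}$, the last proper term is the kernel of
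a nonzero character, so it equals $G_{n-1}$. By induction the rational series
is unique. In particular it equals its conjugates, so it is normal.

If $G_{i+2}/G_i$ were Abelian, then $\tau_{i+1}$ would extend to $G_{i+2}$,
because $\R$ is divisible. This is impossible, since all characters of
$G_{i+2}$ vanish on $G_{i+1}$.

For the converse, note that the characters of a rank-one group form a line,
and that the nonzero ones are injective. So it suffices to show that every
character $\sigma$ of $G_i$ vanishes on $G_{i-1}$. This is clear for $i=1$.
For $i\geq2$, by induction $\sigma$ vanishes on $G_{i-2}$. Since $G_i/G_{i-1}$
is Abelian and $G_i/G_{i-2}$ is not, some commutator of $G_i$ lies in
$G_{i-1}\setminus G_{i-2}$. The character induced by $\sigma$ on
$G_{i-1}/G_{i-2}$ is thus not injective, so it is zero.
\end{proof}

\begin{lem}\label{count}
{\em A group with a tight series of length $n$ has exactly $2^n$ Conradian
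orderings.}
\end{lem}

\begin{proof}
This is clear for $n=0$. Let $n\geq1$ and $P\in\CO(G)$. Choose a positive
element in each $G_i\setminus G_{i-1}$, and let $g$ be the largest of them. By
$(i)$, the subgroup $G^g$ contains $G_1,G_2,\ldots,G_n$ in turn. So by Theorem
\ref{conrad} one of $\pm\tau_n$ is monotone, that is,
$$P=\{\pm\tau_n>0\}\cup Q\qquad\text{with }Q\in\CO(G_{n-1}).$$
By Lemma \ref{build}(c), every choice of the sign and of $Q$ occurs. Hence
$|\CO(G)|=2\,|\CO(G_{n-1})|$.
\end{proof}

\subsection{Proof of Theorems B and C}

If $\CO(G)$ is finite and non-empty, then it has an isolated point, so $G$ has
a tight series by Proposition \ref{key}. Lemma \ref{algebra} gives the first
part of Theorem B. Lemmata \ref{algebra} and \ref{count} give the converse.

If $\CO(G)$ is infinite, then $G$ has no tight series by Lemma \ref{count}, so
$\CO(G)$ has no isolated point by Proposition \ref{key}. By Baire's theorem, a
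non-empty compact Hausdorff space without isolated points is uncountable. This
proves Theorem C. \hfill$\square$

\section{Left-orderings on groups with a tight series}

To prove Theorem D we perturb cocycles instead of characters. Given a
homomorphism $\chi$ from $G$ to the multiplicative group $\R_{>0}$, a
\emph{cocycle} is a map $x:G\to\R$ such that
$$x(gh)=x(g)+\chi(g)\,x(h).$$
The cocycles form a vector space, which contains $\chi-1$. A cocycle satisfies
$x(id)=0$ and $x(g^{-1})=-x(g)/\chi(g)$. Hence $\{x=0\}$ is a subgroup, and
formula (\ref{tilt}) defines a left-ordering $P_x$ for each $P\in\LO(G)$.

For groups of affine maps, these are Smirnov's orderings \cite{smirnov}.
Perturbing them, and reducing to the metabelian case through the convex hull
of $G_1$, are ideas found in \cite[Chapter 3]{thesis} and earlier in Linnell's
preprint \cite[\S5]{linnell0}. The latter also records that the convex hull of
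a normal subgroup is a subgroup. In the next lemma, a Dedekind cut takes the
place of the dynamical realization and the invariant measure of \cite{thesis}.

\begin{lem}\label{cut}
{\em Let $M$ be a normal subgroup of a left-ordered group $G$, and let $\tau$
be a nonzero monotone character of $M$. Suppose that
$\tau(gag^{-1})=\chi(g)\tau(a)$ for all $g\in G$ and $a\in M$, where
$\chi:G\to\R\setminus\{0\}$ is a homomorphism. Then the convex hull $H$ of $M$
is a subgroup, and $\chi>0$ on $H$. If $\chi$ is nontrivial on $H$, then
$\tau$ extends to a non-decreasing cocycle on $H$.}
\end{lem}

\begin{proof}
Let $h\in H$, say $a\preceq h\preceq a'$ with $a,a'\in M$. For all $b\in M$,
$$ba\preceq bh\preceq ba'\qquad\text{and}\qquad
b(a')^{-1}h\preceq b\preceq ba^{-1}h.$$
So $hM=Mh$ has the same convex hull as $M$, that is, $hH=H$. Thus $H$ is a
subgroup. For $h\in H$ put
$$x(h)=\sup\{\tau(a)\mid a\in M,\ a\preceq h\}.$$
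This function is finite and non-decreasing, it extends $\tau$, and
$x(ah)=\tau(a)+x(h)$ for $a\in M$. Writing $ha=(hah^{-1})h$, we get
\begin{equation}\label{half}
x(ha)=x(h)+\chi(h)\tau(a).
\end{equation}
Choosing $a$ with $\tau(a)>0$, we have $ha\succ h$, and so $\chi(h)>0$.

If $\chi$ is nontrivial on $H$, then $\tau(M)$ is invariant under
multiplication by a number in $(0,1)$, so it is dense in $\R$. Let $g,h\in H$,
and take $a,a'\in M$ with $\tau(a)<x(h)<\tau(a')$. Then $a\prec h\prec a'$, so
$ga\prec gh\prec ga'$, and (\ref{half}) gives
$$x(g)+\chi(g)\tau(a)\leq x(gh)\leq x(g)+\chi(g)\tau(a').$$
Letting $\tau(a)$ and $\tau(a')$ tend to $x(h)$ shows that $x$ is a cocycle.
\end{proof}

Below we use two more simple facts. First, a rank-one group has just two
orderings, and its characters are monotone up to sign for both. Second, a
central extension of a rank-one group is Abelian, because finitely generated
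subgroups of $\Q$ are cyclic.

\subsection{The metabelian case}

\begin{prop}\label{metabelian}
{\em Let $\{id\}\lhd A\lhd G$ be a rational series, and suppose that each
$g\in G$ acts on $A$ as multiplication by a positive number $\chi(g)$. Then
$\LO(G)$ has no isolated point.}
\end{prop}

\begin{proof}
If $\chi$ is trivial, then $G$ is Abelian and $\LO(G)=\CO(G)$. By Lemma
\ref{algebra}, $G$ has no tight series, so Proposition \ref{key} gives the
result.

Suppose then that $\chi(c)\neq1$ for some $c\in G$. The character $\log\chi$
factors through $G/A$, so its kernel is exactly $A$. It has the same sign as
the cocycle $u=\chi-1$. Fix $P\in\LO(G)$ and a nonzero monotone character
$\tau$ of $A$. As above, $\tau(A)$ is dense in $\R$.

\medskip

\noindent\underline{Claim.} There are cocycles $x,y$ with $x\geq0$ on $P$ and
$y\geq0$ on $P\cap\{x=0\}$, such that one of them is $\pm u$ and the other
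restricts on $A$ to a nonzero multiple of $\tau$.

\medskip

By Lemma \ref{cut} and $(i)$, the convex hull of $A$ is either $G$ or $A$.

If it is $G$, take $x$ from Lemma \ref{cut}. The subgroup $\{x=0\}$ meets $A$
trivially, so it is trivial or of rank one. Hence $\log\chi$ is monotone up to
sign on it, and we can take $y=\pm u$.

If it is $A$, then $P$ induces an ordering of $G/A$, so we can take $x=\pm u$.
Here $\{x=0\}=A$. Write $[g,c]=gcg^{-1}c^{-1}\in A$. The identity
$[gh,c]=g[h,c]g^{-1}\,[g,c]$ shows that $y(g)=\pm\tau([g,c])$ is a cocycle. On
$A$ it equals $\pm(1-\chi(c))\tau$, so one choice of sign works. This proves
the claim.

\medskip

Let $S\subseteq P$ be finite. For small $\varepsilon>0$ the cocycle
$z=x+\varepsilon y$ is non-negative on $S$, so $S\subseteq P_z$. Every cocycle
$w$ satisfies $w(ac)=w(a)+w(c)$ for $a\in A$. Hence, on the coset $Ac$, one of
$x,y$ is a nonzero constant and the other has dense image. In either case $x$
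and $z$ take strictly opposite signs at some point of $Ac$. Thus $P_z\neq P$,
and $S$ does not determine $P$.
\end{proof}

\subsection{The general case}

Suppose that $\CO(G)$ is finite and non-empty, and let (\ref{series}) be the
tight series of $G$. Since the series is normal, there are homomorphisms
$\chi_i:G\to\R\setminus\{0\}$ with
$\tau_i(gag^{-1})=\chi_i(g)\tau_i(a)$ for $a\in G_i$.

\begin{lem}\label{convex}
{\em For every left-ordering of $G$ and every $i\leq n-2$, the subgroup $G_i$
is convex in $G_{i+1}$. The same holds for $i=n-1\geq1$ if $\chi_{n-1}$ takes
a negative value.}
\end{lem}

\begin{proof}
Let $1\leq i\leq n-2$. As $\log|\chi_i|$ is a character of $G$, it vanishes on
$G_{n-1}\supseteq G_{i+1}$. But $\chi_i$ is nontrivial on $G_{i+1}$, since
$G_{i+1}/G_{i-1}$ is non-Abelian. So for every $i\geq1$ covered by the
statement, $\chi_i$ takes a negative value on $G_{i+1}$.

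We now use induction on $i$, the case $i=0$ being trivial. If $G_{i-1}$ is
convex in $G_i$, then $\tau_i$ is monotone up to sign. By Lemma \ref{cut}, the
convex hull of $G_i$ in $G_{i+1}$ is a subgroup on which $\chi_i>0$. It is
therefore proper, and by $(i)$ it equals $G_i$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Suppose first that $n\leq1$ or that $\chi_{n-1}$ takes a negative value. Then
every $G_i$ is convex in every left-ordering, so $|\LO(G)|\leq2^n$.

Suppose now that $n\geq2$ and $\chi_{n-1}>0$. Since $G$ is countable, $\LO(G)$
is compact, metrizable and totally disconnected. So it suffices to show that
no $P\in\LO(G)$ is isolated. We use induction on $n$, the case $n=2$ being
Proposition \ref{metabelian}.

Let $n\geq3$, and let $H$ be the convex hull of $G_1$. By Lemma \ref{cut}, it
is a subgroup on which $\chi_1>0$. By Lemma \ref{convex},
$H\cap G_{n-1}=G_1$.

\medskip

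\noindent{\bf Case 1.} $H\neq G_1$.

Then $H/G_1$ embeds in $G/G_{n-1}$, so it has rank one. By Proposition
\ref{metabelian}, $P\cap H$ is not isolated in $\LO(H)$. As $H$ is convex, $P$
is not isolated in $\LO(G)$.

\medskip

\noindent{\bf Case 2.} $H=G_1$.

Then $P$ induces a left-ordering of $G/G_1$. The groups $G_i/G_1$ form a tight
series of length $n-1$, and the action on the factor $G_{n-1}/G_{n-2}$ is
unchanged. By induction, the induced ordering is a limit of other
left-orderings of $G/G_1$. Their preimages in $G$, each joined with
$P\cap G_1$, are left-orderings different from $P$ that converge to $P$.
\end{proof}

\section{Two applications}

\subsection{Finitely or uncountably many left-orderings}

The reduction of Theorem E to the Conradian case is Linnell's \cite{linnell},
and the passage from a finite orbit to the Conrad property is the recurrence
argument of Witte Morris \cite{witte}.

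\begin{proof}[Proof of Theorem E]
Suppose that $\LO(G)$ is countable and non-empty. Let $X$ be a minimal
non-empty closed subset invariant under conjugation by $G$. By Baire's theorem
$X$ has an isolated point $P$. The orbit of $P$ is open in $X$, so by
minimality it is all of $X$. Thus $X$ is discrete and compact, hence finite.

Given $f,g\in P$, we can therefore choose $k\in\N$ with $g^{-k}Pg^k=P$. Then
$fg^k\succ g^k\succeq g$, so $P$ is Conradian. Now $\CO(G)$ is non-empty and
countable, so it is finite by Theorem C. By Theorem D, $\LO(G)$ is finite.
\end{proof}

\subsection{Crossings and the Conrad property}\label{crossings}

A \emph{crossing} in a left-ordered group is a tuple $(f,g,u,v,w)$ of elements
such that:

\smallskip

\noindent-- $u\prec w\prec v$;

\noindent-- $g^nu\prec v$ and $f^nv\succ u$ for all $n\in\N$;

\noindent-- $f^Nv\prec w\prec g^Mu$ for some $M,N\in\N$.

\medskip

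\noindent{\bf Theorem A (Navas and Rivas \cite{NR}).} {\em The Conradian
orderings are exactly the left-orderings without crossings.}

\begin{proof}
If $f,g$ are positive and $fg^n\prec g$ for all $n\in\N$, then
$(f,g,id,f^{-1}g,g^2)$ is a crossing, with $N=1$ and $M=3$. This half of the
proof is the one in \cite{NR}.

Conversely, suppose that a $\ce$-ordering has a crossing. Replacing it by
$(w^{-1}fw,w^{-1}gw,w^{-1}u,w^{-1}v,id)$, we may assume that $w=id$. Let
$\tau$ be a monotone character of $\langle f,g,u,v\rangle$. From $g^nu\prec v$
for all $n$ we get $\tau(g)\leq0$, and from $u\prec id$ we get $\tau(u)\leq0$.
Since $g^Mu\succ id$, both values are zero. In the same way
$\tau(f)=\tau(v)=0$. So $\tau=0$, contrary to Lemma \ref{local}.
\end{proof}

\end{document}
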